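\documentclass[reqno,10pt]{amsart}
\usepackage{amssymb}
\usepackage[colorlinks]{hyperref}
\newcommand{\de}{\mathrm{d}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\eps}{\varepsilon}
\newcommand{\M}{\mathcal M}
\newcommand{\A}{\mathcal A}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\title[Index and Morse relations of causal geodesics]
{Index and Morse relations of causal geodesics in a stationary spacetime
via the Gauss lemma and a smooth discrete action}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{53C22, 53C50, 53C60, 58E05}
\keywords{Stationary spacetimes, light rays, conjugate points, Morse
relations, Finsler metrics.}

\begin{document}

\begin{abstract}
We give a short proof of the theorem of Caponio, Javaloyes and Masiello that
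a light ray in a conformally standard stationary spacetime has the same index
as the associated geodesic of the Fermat metric, and of the resulting Morse
relations. The indices are compared by applying the Gauss lemma to an identity
between the two exponential maps. The Morse relations are those of a
$C^\infty$ function of finitely many points. The timelike case follows, and
the splitting lemma for the Finsler energy, which is no longer needed, is
recovered in an appendix.
\end{abstract}

\maketitle

\section{Introduction}

Morse theory for light rays goes back to Uhlenbeck \cite{Uh}. It relates the
lightlike geodesics from an event to a timelike line to the homology of a path
space, and it explains why a gravitational lens is expected to produce an odd
number of images \cite{McK}. It was later developed for stationary spacetimes
in \cite{FGM} and for stably causal ones in \cite{GMP}. In the conformally
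standard stationary case, Caponio, Javaloyes and Masiello \cite{CJM} reduced
it to the Morse theory of a Finsler metric, the Fermat metric. They proved
that a light ray and its spatial projection have equal indices, and they
obtained the Morse relations in every globally hyperbolic spacetime of this
class \cite[Theorems 3.2 and 3.4]{CJM}. The purpose of this paper is to prove
these results, under the same hypotheses, in a simpler way.

Let us fix the terminology. Manifolds are connected. A \emph{Finsler metric}
on $M$ is a continuous function $F\colon TM\to[0,+\infty)$, smooth and
positive off the zero section, positively homogeneous of degree one, and such
that the fiber Hessian $\mathbf g_v$ of $\frac12F^2$ is positive definite at
each $v\ne0$. We write $L(x)=\int F(\dot x)\,\de s$ for the length and $d$ for
the distance, which need not be symmetric. Geodesics of $F$ have constant
speed and, unless otherwise stated, are defined on $[0,1]$. The manifold of
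$H^1$ curves $[0,1]\to M$ from $p_0$ to $q_0$ is $\Omega_{p_0,q_0}(M)$.
Homology is singular, with coefficients in a fixed field, and
$P(r,\Omega)=\sum_n\dim H_n(\Omega)\,r^n$.

Along a non-constant geodesic $c(s)=\exp(sv)$, Lorentzian or Finslerian, the
\emph{multiplicity} of an instant $s>0$ is the dimension of the space of
Jacobi fields vanishing at $0$ and $s$. It equals $\dim\ker\de\exp_{sv}$
(see \cite[Ch.~10]{ON} and \cite[Ch.~7]{BCS}). The instant is
\emph{conjugate} if its multiplicity is positive. The \emph{index} $\mu(c)$ is
the sum of the multiplicities of the interior instants. Constant geodesics
have index $0$.

In \cite{CJM} the equality of the indices is proved by removing the conformal
factor, linearizing the two geodesic equations and matching their solutions. A
further comparison accounts for the two natural parametrizations of a Fermat
geodesic. A second proof in \cite{CJM} uses Uhlenbeck's index theorem; see
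also \cite{Ca}. The closest general result is the invariance of focal points
under anisotropic conformal changes, which Javaloyes and Soares \cite{JS}
obtain from the second variation and the Chern curvature. Our proof
(Theorem~\ref{index}) does not use the Jacobi equation. Up to a rescaling of
each ray, the exponential map of the light cone is the Fermat exponential map
together with the length. The Gauss lemma shows that neither restricting to
the cone nor forgetting the length changes the kernel of the differential.

As for the Morse relations, the obstacle is that the energy of a Finsler
metric is in general not $C^2$. In \cite{CJM} it is overcome by means of the
Palais--Smale condition, a splitting lemma in the $C^1$ topology, and a
comparison of the $C^1$ and $H^1$ critical groups, which is carried out in the
addendum \cite{Add}. Lu \cite{Lu1,Lu2} modifies $F^2$ near the zero section
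and applies splitting lemmas for nonsmooth functionals. We go back to the
broken geodesics of Morse \cite[\S16]{Mi}. Their use in Finsler geometry is
well known (see \cite{Mat}, \cite[Ch.~17]{Sh} and \cite[\S2.2]{Al}), but the
usual discrete energy is in general not smooth where two consecutive vertices
meet. We borrow from \cite{Lu1} the idea of changing the Lagrangian at small
speeds. Since only Jensen's inequality is needed here, we can simply make the
Lagrangian constant there. The discrete action is then $C^\infty$, and
ordinary Morse theory applies to it without change
(Theorem~\ref{finsler}). The compactness it requires is read off a causal
diamond.

No result of \cite{CJM,Add} is used. Besides the Gauss lemma and the first
variation formula, we rely on three classical facts, stated at the beginning
of Section~\ref{model}. Lightlike geodesics are treated in
Section~\ref{light} and timelike ones in Section~\ref{time}. Appendix A, on
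which nothing else depends, contains a short proof of the splitting lemma of
\cite{CJM}.

\section{A smooth discrete action for a Finsler metric and the Morse
relations}\label{model}

Let $(M,F)$ be a Finsler manifold. We shall use the following facts.

\begin{itemize}
\item[(F1)] \emph{Short geodesics} (see \cite[\S\S5.3, 6.3]{BCS}). For each
relatively compact open set $U\subset M$ there is $\eps=\eps(U)>0$ with this
property. If $y\in U$ and $d(y,y')<\eps$, exactly one geodesic of length less
than $\eps$ goes from $y$ to $y'$. Its length is $d(y,y')$. It depends on
$(y,y')$ continuously in the $C^1$ topology, and smoothly where $y\neq y'$.

\item[(F2)] \emph{The Morse index theorem} (see
\cite[Theorems 41.1 and 43.2]{Ma}). Let $c$ be a non-constant geodesic, and
let $I$ be the second variation of $\int_0^1F^2(\dot x)\,\de s$ on the
piecewise smooth vector fields along $c$ vanishing at the endpoints. The index
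of $I$ is $\mu(c)$, and its kernel consists of the Jacobi fields vanishing at
the endpoints.

\item[(F3)] \emph{Crossing a critical level} (see \cite[\S3]{Mi}). Let
$e<e'$ be regular values of a smooth function $f$ on a finite dimensional
manifold. Suppose that $f^{-1}([e,e'])$ is compact and that its critical
points, if any, are non-degenerate and lie on one level. Then
$\dim H_n(\{f<e'\},\{f<e\})$ is the number of those having index $n$.
\end{itemize}
In \cite{Mi}, (F3) is stated for closed sublevels. These are manifolds with
boundary, so they are homotopy equivalent to their interiors.

Fix $p_0,q_0\in M$, put $\Omega=\Omega_{p_0,q_0}(M)$, and assume that
\begin{equation}\tag{C}\label{C}
U_b=\{y\in M: d(p_0,y)+d(y,q_0)<b\}\ \text{ is relatively compact for every }
b>0.
\end{equation}
Choose $\kappa>0$ such that $2\kappa<d(p_0,q_0)$ if $p_0\ne q_0$, and
$2\kappa<\min\{1,\eps(U_1)\}$ if $p_0=q_0$. In both cases every non-constant
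geodesic in $\Omega$ is longer than $2\kappa$. Take a smooth nondecreasing
function $\chi$, equal to $0$ on $[0,\kappa/2]$ and to $1$ on
$[\kappa,+\infty)$, and set
\[
\varphi(t)=\kappa^2+\int_\kappa^t2u\chi(u)\,\de u,\qquad t\geq0.
\]
Then $\varphi$ is smooth, convex, nondecreasing and constant near $0$.
Moreover $\varphi(t)\ge t^2$, with equality for $t\ge\kappa$. The action
\[
\A(x)=\int_0^1\varphi(F(\dot x))\,\de s
\]
is continuous on $\Omega$, so the sets $\Omega^b=\{\A<b^2\}$, $b>0$, are open
and exhaust $\Omega$.

Now fix $b\geq2\kappa$, a number $\eps$ given by (F1) for $U_b$, and an
integer $k$ with $b\le\eps\sqrt k$. For $y=(y_1,\dots,y_{k-1})\in M^{k-1}$,
put $y_0=p_0$, $y_k=q_0$, $d_i=d(y_{i-1},y_i)$ and
\[
f(y)=\frac1k\sum_{i=1}^k\varphi(kd_i),\qquad X^e=\{y\in M^{k-1}:f(y)<e^2\}.
\]
On the open set $X^b$ we have $k\sum d_i^2<b^2$. Hence $d_i<\eps$ and
$\sum d_i<b$, and all the vertices $y_i$ lie in $U_b$. It follows that
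$\{f\le e^2\}$ is compact for $0<e<b$. It also follows that \emph{$f$ is
$C^\infty$ on $X^b$}: the $i$-th term is smooth by (F1) where $d_i>0$, and it
is constant near the points where $d_i=0$.

Let $\iota(y)\in\Omega$ be the curve that runs along the short geodesic from
$y_{i-1}$ to $y_i$ on $[\frac{i-1}k,\frac ik]$, for each $i$. Let
$\pi(x)=\big(x(\frac1k),\dots,x(\frac{k-1}k)\big)$. The maps $\iota$ and $\pi$
are continuous, and $\A\circ\iota=f$ and $\pi\circ\iota=\mathrm{id}$ on $X^b$.

\begin{lemma}\label{retract}
We have $f\circ\pi\le\A$ on $\Omega^b$, and $\pi\colon\Omega^e\to X^e$ is a
homotopy equivalence for every $0<e\le b$.
\end{lemma}

\begin{proof}
Let $x\in\Omega^b$. Since $\int_0^1F^2(\dot x)\,\de s<b^2$, the curve $x$ lies
in $U_b$, and its restriction to an interval of length at most $1/k$ is
shorter than $\eps$. We may therefore replace such an arc by the short
geodesic with the same endpoints, parametrized on the same interval. The speed
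of the new arc is constant and does not exceed the mean speed of the old one.
By Jensen's inequality, the replacement increases neither
$\int\varphi(F(\dot x))$ nor $\int F^2(\dot x)$.

For $u\in[\frac ik,\frac{i+1}k]$, let $\Theta_u(x)$ be obtained by making this
replacement on the intervals
$[0,\frac1k],\dots,[\frac{i-1}k,\frac ik]$ and $[\frac ik,u]$. Then
$\Theta_0=\mathrm{id}$, $\Theta_1=\iota\circ\pi$ and
$\A\circ\Theta_u\le\A$. In view of (F1), the $H^1$ continuity of
$(u,x)\mapsto\Theta_u(x)$ needs checking only where the last interval shrinks
to a point. There the integral of $F^2$ over the new arc tends to zero,
because it is bounded by the integral over the old one. Thus
$f\circ\pi=\A\circ\Theta_1\le\A$, and $\iota$ is a homotopy inverse of $\pi$
on each sublevel.
\end{proof}

\begin{lemma}\label{critical}
The map $\pi$ is a bijection from the geodesics $c\in\Omega$ with
$\kappa<L(c)<b$ onto the critical points of $f$ with $\kappa^2<f<b^2$, and
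$f(\pi(c))=L(c)^2$. The index of $\pi(c)$ is $\mu(c)$. If $1$ is not a
conjugate instant along $c$, then $\pi(c)$ is non-degenerate.
\end{lemma}

\begin{proof}
Let $v_i^-$ and $v_i^+$ be the incoming and outgoing velocities of $\iota(y)$
at $y_i$. The first variation formula gives
\[
\partial_{y_i}f=\theta(v_i^-)-\theta(v_i^+),\qquad
\theta(v)=\varphi'(F(v))\,\de F_v,\quad\theta(0)=0,
\]
where $\de F_v$ is the fiber derivative. For $v\ne0$, the maximum of $\de F_v$
on $\{F=1\}$ is $1$, and it is attained only at $v/F(v)$. Also,
$\varphi'(t)=2t$ for $t>\kappa$ and $\varphi'(t)\le2\kappa$ otherwise. Hence
$\theta(v)=\theta(v')$ and $F(v)>\kappa$ together imply $v=v'$.

If $f(y)>\kappa^2$, some piece of $\iota(y)$ has speed greater than $\kappa$.
If $y$ is also critical, then, moving from that piece to its neighbours, we
get $v_i^-=v_i^+$ for all $i$. So $\iota(y)$ is a geodesic. Conversely, a
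geodesic $c$ with $\kappa<L(c)<b$ has $\A(c)=L(c)^2$ and equals
$\iota(\pi(c))$ by (F1), so $\pi(c)$ is critical.

Let $B$ be the Hessian of $f$ at $\pi(c)$. For a vector field $\xi$ as in
(F2), put $S\xi=\big(\xi(\frac1k),\dots,\xi(\frac{k-1}k)\big)$. Along a
piecewise smooth variation of $c$ the speed stays above $\kappa$ for small
values of the parameter, so the second variation of $\A$ at $c$ is $I$. The
function $\A-f\circ\pi$ is nonnegative and vanishes on the image of $\iota$.
Hence the form
\[
D(\xi,\xi')=I(\xi,\xi')-B(S\xi,S\xi')
\]
is positive semidefinite and satisfies $D(\xi_u,\xi_u)=0$, where
$\xi_u=\de\iota[u]$ and $u$ is any tangent vector at $\pi(c)$. Note that
$S\xi_u=u$.

Thus $S$ maps a subspace where $I$ is negative definite injectively to one
where $B$ is negative definite, and $u\mapsto\xi_u$ does the reverse. The two
indices agree, and they equal $\mu(c)$ by (F2). Finally, $D(\xi_u,\cdot)=0$ by
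the Cauchy--Schwarz inequality. So $u\in\ker B$ implies $\xi_u\in\ker I$,
which gives $u=0$ if $1$ is not conjugate.
\end{proof}

\begin{theorem}\label{finsler}
Assume \eqref{C}, and suppose that $p_0$ and $q_0$ are not conjugate along any
non-constant geodesic joining them. Let $\Gamma$ be the set of all geodesics
from $p_0$ to $q_0$. There is a formal series $Q(r)$ with coefficients in
$\N\cup\{+\infty\}$ such that
\[
\sum_{c\in\Gamma}r^{\mu(c)}=P(r,\Omega_{p_0,q_0}(M))+(1+r)Q(r).
\]
\end{theorem}

\begin{proof}
By Lemma~\ref{critical} and the compactness of the sets $\{f\le e^2\}$, only
finitely many elements of $\Gamma$ have length below a given bound. Choose
$2\kappa=b_0<b_1<\cdots\to+\infty$, none of them the length of an element of
$\Gamma$, so that each interval $(b_{j-1},b_j)$ contains at most one such
length. Put $\Omega_j=\Omega^{b_j}$, $\Omega_{-1}=\emptyset$ and
$m_{n,j}=\dim H_n(\Omega_j,\Omega_{j-1})$.

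For $j\ge1$, apply the two lemmas with $b=b_j+1$, and then (F3). We find that
$m_{n,j}$ is the number of geodesics of index $n$ with length in
$(b_{j-1},b_j)$. If $p_0\neq q_0$, then $\Omega_0$ is empty. If $p_0=q_0$, we
can take $b=2\kappa$ and $k=1$ in Lemma~\ref{retract}. Then $X^b$ is a point,
so $\Omega_0$ is contractible and accounts for the constant geodesic. In both
cases $M_n=\sum_{j\geq0}m_{n,j}$ is the number of elements of $\Gamma$ of
index $n$.

Let $q_{n,j}$ be the dimension of the kernel of
$H_n(\Omega_{j-1})\to H_n(\Omega_j)$, with $q_{-1,j}=0$. By the exact
sequences of the pairs, all these spaces are finite dimensional and
\[
\sum_{j\le J}m_{n,j}=\dim H_n(\Omega_J)+\sum_{j\le J}(q_{n,j}+q_{n-1,j}).
\]
Set $Q_n=\sum_jq_{n,j}$. We claim that $M_n=\dim H_n(\Omega)+Q_n+Q_{n-1}$. If
$Q_n=+\infty$, both sides are infinite. Otherwise the maps
$H_n(\Omega_{j-1})\to H_n(\Omega_j)$ are eventually injective. Their direct
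limit is $H_n(\Omega)$, since the $\Omega_j$ are open and exhaust $\Omega$.
Hence $\dim H_n(\Omega_J)\to\dim H_n(\Omega)$, and the claim follows on
letting $J\to+\infty$. Take $Q(r)=\sum_nQ_nr^n$.
\end{proof}

\begin{remark}
By the Hopf--Rinow theorem, \eqref{C} holds if $F$ is forward or backward
complete. By the triangle inequality, it also holds if the closed balls of the
symmetrized distance are compact. So Theorem~\ref{finsler} covers
\cite[Theorem 2.9 and Remark 2.10]{CJM}.
\end{remark}

\section{Index and Morse relations of lightlike geodesics}\label{light}

Let $\M=\M_0\times\R$ carry the \emph{conformally standard stationary} metric
\begin{equation}\label{metric}
g[(v,\tau),(v,\tau)]
=a(x,t)\big(g_0[v,v]+2g_0[\delta(x),v]\tau-\beta(x)\tau^2\big),
\end{equation}
time-oriented by $\partial_t$. Here $g_0$ is a Riemannian metric and $\delta$
a vector field on $\M_0$, and $a,\beta$ are smooth positive functions. Put
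\[
\omega[v]=\frac{g_0[\delta,v]}\beta,\qquad
|v|=\Big(\frac{g_0[v,v]}\beta+\omega[v]^2\Big)^{1/2},\qquad
F(v)=|v|+\omega[v].
\]
The Randers metric $F$ is the \emph{Fermat metric} of $(\M,g)$. The quadratic
form \eqref{metric} factors as
\begin{equation}\label{factor}
g[(v,\tau),(v,\tau)]=\lambda\cdot\big(F(v)-\tau\big),\qquad
\lambda=a\beta\big(|v|-\omega[v]+\tau\big).
\end{equation}
The future-pointing lightlike vectors are therefore the vectors
\[
\ell(v)=(v,F(v)),\qquad v\ne0,
\]
and near them $\lambda$ is smooth and positive. The vectors with $\tau>F(v)$
are timelike and future-pointing.

Fix $p=(p_0,t_0)\in\M$. We first derive the well-known Fermat principle in the
form we need. The computation is the one behind the conformal invariance of
light rays; compare \cite[\S3.1]{JS}.

\begin{proposition}\label{fermat}
Let $z=(x,t)\colon[0,1]\to\M$ be a future-pointing lightlike geodesic from
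$p$, and let $c_z\colon[0,1]\to\M_0$ be the reparametrization of $x$ with
constant $F$-speed. Then $t(s)=t_0+L(x|_{[0,s]})$, and $z\mapsto c_z$ is a
bijection onto the non-constant geodesics of $F$ from $p_0$.
\end{proposition}

\begin{proof}
Let $z$ be any future-pointing lightlike curve, so that $\dot x\neq0$ and
$\dot t=F(\dot x)$. The second factor in \eqref{factor} vanishes along
$\dot z$. Hence the Euler--Lagrange equations of $g$ along $z$ read
\[
\frac{\de}{\de s}\big(\lambda\,\partial_vF\big)=\lambda\,\partial_xF,
\qquad\frac{\de\lambda}{\de s}=0 .
\]
They say that $\lambda(\dot z)$ is constant and that $x$ is an extremal of
$L$, that is, $c_z$ is a geodesic. Conversely, a non-constant geodesic of $F$
has a unique lightlike lift from $p$. Since $\lambda$ is positively
homogeneous of degree one, this lift has a unique increasing parametrization
on $[0,1]$ for which $\lambda$ is constant.
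\end{proof}

\begin{theorem}\label{index}
Let $z=(x,t)\colon[0,1]\to\M$ be a future-pointing lightlike geodesic, and
write $x=c_z\circ\sigma$. For every $s\in(0,1]$, the multiplicity of $s$ along
$z$ equals that of $\sigma(s)$ along $c_z$. In particular, the endpoints of
$z$ are non-conjugate if and only if those of $c_z$ are, and
\[
\mu(z)=\mu(c_z).
\]
\end{theorem}

\begin{proof}
Let $\exp$ be the exponential map of $g$ at $p=z(0)$, and $\exp^F$ that of $F$
at $p_0$. On the open set of the vectors $v\in T_{p_0}\M_0\setminus\{0\}$ for
which $\exp\ell(v)$ is defined, put
\[
T(v)=t(\exp\ell(v))-t_0>0,\qquad\rho(v)=\frac{T(v)}{F(v)}\,v.
\]
By Proposition~\ref{fermat}, the light ray with initial velocity $\ell(v)$
projects onto the $F$-geodesic with initial direction $v$ and length $T(v)$.
That is,
\begin{equation}\label{key}
\exp\circ\,\ell=\Psi\circ\rho,\qquad\text{where }
\Psi(w)=\big(\exp^F(w),\,t_0+F(w)\big).
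\end{equation}

The differential $\de\rho_v$ is invertible. Indeed, modulo $\R v$ it is
multiplication by $T(v)/F(v)$, and it sends $v$ to
$\frac{\de}{\de s}T(sv)\big|_{s=1}\,v/F(v)$, which is not zero because
$\dot t>0$ along a light ray.

Now let $V=\ell(v)$ and $w=\rho(v)$. The Gauss lemmas of $g$ and $F$
(see \cite[Ch.~5]{ON} and \cite[\S6.1]{BCS}) state that
\[
g\big[\de\exp_V[V],\de\exp_V[W]\big]=g[V,W],\qquad
\mathbf g_{w'}\big[w',\de\exp^F_w[u]\big]=F(w)\,\de F_w[u]
\]
for all $W$ and $u$, where $w'=\de\exp^F_w[w]$. By the first identity,
$\ker\de\exp_V$ lies in $V^\perp$. This is the tangent space of the light cone
at $V$, that is, the image of the injective map $\de\ell_v$. By the second,
$\ker\de\exp^F_w\subset\ker\de F_w$, so $\ker\de\Psi_w=\ker\de\exp^F_w$.
Together with \eqref{key}, this gives
\[
\dim\ker\de\exp_V=\dim\ker\de(\exp\circ\,\ell)_v
=\dim\ker\de\Psi_w=\dim\ker\de\exp^F_w .
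\]
Take $v=s\dot x(0)$. Then $V=s\dot z(0)$ and $w=\sigma(s)\dot c_z(0)$, and the
theorem follows.
\end{proof}

Let $\gamma(s)=(q_0,s)$, $s\in\R$, and let $G_{p,\gamma}$ be the set of
future-pointing lightlike geodesics $[0,1]\to\M$ from $p$ to $\gamma$. If $p$
lies on $\gamma$, the constant curve at $p$ is included, with index $0$.
Without this convention the relations below would fail in Minkowski spacetime.

\begin{theorem}\label{morse}
Let $(\M,g)$ be a globally hyperbolic, conformally standard stationary
spacetime. Suppose that no future-pointing lightlike geodesic from $p$ to
$\gamma$ has conjugate endpoints. There is a formal series $Q(r)$ with
coefficients in $\N\cup\{+\infty\}$ such that
\[
\sum_{z\in G_{p,\gamma}}r^{\mu(z)}
=P(r,\Omega_{p_0,q_0}(\M_0))+(1+r)Q(r).
\]
\end{theorem}

\begin{proof}
A point of $U_b$ lies on a piecewise smooth curve $x\colon[0,1]\to\M_0$ from
$p_0$ to $q_0$ with $L(x)<b$. Define $t$ by
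\begin{equation}\label{lift}
t(0)=t_0,\qquad\dot t=F(\dot x)+b-L(x).
\end{equation}
Then $(x,t)$ is a future-pointing timelike curve from $p$ to $(q_0,t_0+b)$.
Hence $U_b$ is contained in the projection of the causal diamond
$J^+(p)\cap J^-(q_0,t_0+b)$, which is compact by global hyperbolicity. This
proves \eqref{C}; compare \cite[Theorem 4.3]{CJS}.

By Proposition~\ref{fermat} and Theorem~\ref{index}, the set $G_{p,\gamma}$ is
in bijection with $\Gamma$, and the bijection preserves indices and
non-conjugacy. Now apply Theorem~\ref{finsler}.
\end{proof}

\section{Index and Morse relations of timelike geodesics}\label{time}

Let $a=1$ in \eqref{metric}, so that $(\M,g)$ is standard stationary, and fix
$\bar s>0$. Following \cite[\S4]{CJM}, we add a flat direction. The product
$\mathcal N=\M\times\R$ with the metric $g+\de u^2$ is standard stationary
over $\mathcal N_0=\M_0\times\R$. Let $\tilde F$ be its Fermat metric.

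Denote by $\mathcal T_{p,\gamma}$ the set of future-pointing timelike
geodesics $z=(x,t)\colon[0,\bar s]\to\M$ from $p$ to $\gamma$ with
$g[\dot z,\dot z]=-1$. The map $z\mapsto\tilde z$, where
$\tilde z(s)=(z(s),s)$, identifies $\mathcal T_{p,\gamma}$ with the set of
future-pointing lightlike geodesics $[0,\bar s]\to\mathcal N$ from $(p,0)$ to
the $t$-line over $(q_0,\bar s)\in\mathcal N_0$. Let $\tilde c_z$ be the
geodesic of $\tilde F$ obtained by reparametrizing $s\mapsto(x(s),s)$.

\begin{theorem}\label{timelike}
For $z\in\mathcal T_{p,\gamma}$, the endpoints of $z$ are non-conjugate if and
only if those of $\tilde c_z$ are, and $\mu(z)=\mu(\tilde c_z)$. If $(\M,g)$
is globally hyperbolic and no element of $\mathcal T_{p,\gamma}$ has conjugate
endpoints, there is a formal series $Q(r)$ with coefficients in
$\N\cup\{+\infty\}$ such that
\[
\sum_{z\in\mathcal T_{p,\gamma}}r^{\mu(z)}
=P(r,\Omega_{p_0,q_0}(\M_0))+(1+r)Q(r).
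\]
\end{theorem}

\begin{proof}
The exponential map of $\mathcal N$ is the product of that of $\M$ and a
translation of $\R$. So every instant has the same multiplicity along $z$ and
$\tilde z$, and the first assertion follows from Theorem~\ref{index}.

To check \eqref{C} for $\tilde F$, take a piecewise smooth curve $(x,u)$ from
$(p_0,0)$ to $(q_0,\bar s)$ of length less than $b$, and lift it as in
\eqref{lift}. Then $\dot t>0$, and $\zeta=(x,t)$ satisfies
\[
\dot u^2<-g[\dot\zeta,\dot\zeta]\le\big(\beta+g_0[\delta,\delta]\big)\dot t^2.
\]
By the first inequality, $\zeta$ is timelike, so it stays in the compact set
$J^+(p)\cap J^-(q_0,t_0+b)$. By the second, $|u|\le Kb$, where $K^2$ is the
maximum of $\beta+g_0[\delta,\delta]$ on that set. Thus \eqref{C} holds, and
Proposition~\ref{fermat} and Theorem~\ref{finsler} give the Morse relations
for $\Omega_{(p_0,0),(q_0,\bar s)}(\mathcal N_0)$. This space is the product
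of $\Omega_{p_0,q_0}(\M_0)$ and an affine space, so it has the same homology.
\end{proof}

\section{Appendix A}

The splitting lemma \cite[Theorem 2.7]{CJM} was not needed above. We show here
that it also has a short proof, which yields a smooth change of variables. The
method is the square root argument of Palais \cite{Pa}. For Morse lemmas in
Banach spaces and for integral functionals, see \cite{Tr,GM,BB}.

Let $Z=C^1_0([0,1],\R^n)$. In the exponential coordinates of an auxiliary
Riemannian metric along a non-constant Finsler geodesic, the energy takes the
form
\[
\tilde E(\xi)=\frac12\int_0^1G(s,\xi,\dot\xi)\,\de s,
\qquad\xi\text{ near }0\text{ in }Z.
\]
Here $G(s,q,y)$ is smooth near $[0,1]\times\{(0,0)\}$, the matrix
$G_{yy}(s,0,0)$ is positive definite, and $0$ is a critical point. We use the
scalar product
$(\xi,\eta)=\frac12\int_0^1G_{yy}(s,0,0)[\dot\xi,\dot\eta]\,\de s$.

\begin{theorem}
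The Hessian of $\tilde E$ at $0$ is $(A\cdot,\cdot)$ for a bounded operator
$A$ on $Z$ with finite dimensional kernel $N$. Let $Y$ be the orthogonal
complement of $N$ in $Z$. There are a smooth map $h\colon N\to Y$ and a smooth
local diffeomorphism $\phi$ of $Z$, both defined near $0$ and vanishing there,
such that
\[
\tilde E(\phi(\nu+\eta))=\tfrac12(A\eta,\eta)+\tilde E(\nu+h(\nu))
\]
for all small $\nu\in N$ and $\eta\in Y$.
\end{theorem}

\begin{proof}
For continuous $w\colon[0,1]\to\R^n$, let $Rw$ be the unique $\xi\in Z$ for
which $G_{yy}(s,0,0)\dot\xi-w$ is constant. The operator $R\colon C^0\to Z$ is
linear and bounded. An integration by parts gives
$\de\tilde E(\xi)[\eta]=(\mathcal G(\xi),\eta)$, where
\[
\mathcal G(\xi)
=R\Big(G_y(s,\xi,\dot\xi)-\int_0^sG_q(\tau,\xi,\dot\xi)\,\de\tau\Big).
\]
The map $\mathcal G$ is smooth from a neighbourhood of $0$ in $Z$ to $Z$, and
its differentials are symmetric. With the coefficients evaluated along
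$\xi=0$, the operator $A=\de\mathcal G(0)$ is
\[
A\xi=\xi+R\Big(G_{yq}\xi-\int_0^s(G_{qq}\xi+G_{qy}\dot\xi)\,\de\tau\Big).
\]
The last term maps $H^1_0$ into $Z$, so the kernel of $A$ is the same in both
spaces. It is also compact on $Z$, by the Ascoli--Arzel\`a theorem. Hence $A$
is Fredholm of index zero and $Z=N\oplus Y$. Since $A(Z)\subset Y$ by
symmetry, $A$ restricts to an isomorphism $A_Y$ of $Y$.

Let $\Pi\colon Z\to Y$ be the projection. The implicit function theorem gives
a smooth $h$ with $h(0)=0$ and $\Pi\mathcal G(\nu+h(\nu))=0$. By Taylor's
formula,
\[
\tilde E(\nu+h(\nu)+\eta)-\tilde E(\nu+h(\nu))=\tfrac12(B\eta,\eta),
\]
where
\[
B=B(\nu,\eta)
=2\int_0^1(1-u)\,\Pi\,\de\mathcal G(\nu+h(\nu)+u\eta)|_Y\,\de u.
\]
The operator $B$ is symmetric, depends smoothly on $(\nu,\eta)$, and equals
$A_Y$ at the origin. So $A_Y^{-1}B$ is close to the identity, and the binomial
series defines a smooth square root $C=C(\nu,\eta)$ of it. As $A_Y^{-1}B$ is
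symmetric for the form $(A\cdot,\cdot)$, so is $C$. Therefore
\[
(B\eta,\eta)=(AC^2\eta,\eta)=(AC\eta,C\eta).
\]
The map $\nu+h(\nu)+\eta\mapsto\nu+C(\nu,\eta)\eta$ is a local diffeomorphism
at $0$, because $C(0,0)$ is the identity. Its inverse is the required $\phi$.
\end{proof}

\end{document}
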